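# Weakly-Interacting Massive Particles from Arbitrary Representations of Non-supersymmetric SO(10)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matter parity stabilizes dark matter in non-supersymmetric SO(10) grand unified theories, and gauge coupling unification selects among the candidates. Existing classifications stop at representations of dimension 210. We remove this restriction. For two-step breaking with $M_{\rm GUT}\ge 3M_{\rm int}$, one-loop running, and the mass spectrum assumed by Nagata, Olive and Zheng, we determine analytically the viable weakly interacting candidates in all irreducible representations. Exactly one needs a dimension above 210. It is a scalar singlet in an SU(2)$_R$ quartet, which first occurs in the **560**. We construct its mass spectrum from renormalizable couplings and compute the resulting threshold correction. Scalar triplets, and all SU(2)$_L$ multiplets with four or more components, fail in every representation. We also prove that Yukawa couplings to a **210** Higgs field cannot isolate a fermionic bidoublet from any irreducible representation at tree level. With present experimental limits, this leaves no fermionic thermal candidate whose spectrum arises from renormalizable tree-level masses.

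## 1 Introduction

Most of the matter in the Universe is dark, and no particle of the Standard Model (SM) accounts for it. A weakly-interacting massive particle (WIMP) near the TeV scale freezes out with about the observed dark matter (DM) abundance, provided that a symmetry keeps it stable. SO(10) grand unified theories (GUTs) contain such a symmetry. When $B-L$ is broken by a **126**, matter parity survives [1], and the lightest parity-odd scalar or parity-even fermion cannot decay [2].

Building on Ref. [3], Nagata, Olive and Zheng [4] classified these WIMPs in models with one intermediate scale, using representations of dimension at most 210. Unification and proton stability left seven scalar models, one fermion triplet and three fermion doublet models. Ferrari, Hambye, Heeck and Tytgat [5] worked out the mass splittings along general breaking chains up to the **210**′, and listed the smallest representations containing quartets and a quintuplet. Individual small representations were studied in Ref. [6]. Quintuplets have been unified by adding colored particles at the TeV scale, in SO(10) [7] and in SU(5) [8]. To our knowledge, no classification goes beyond dimension 210.

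The answer for larger representations is not evident. Their SU(4)$_C$ multiplets can raise the unification scale and might rescue a candidate that fails in a small representation. There are also infinitely many of them, so a finite scan cannot settle the question.

In this paper we solve the problem of Ref. [4] with no bound on the dimension. We also allow for scalar DM the additional Higgs fields that were considered there only for fermions. The results are as follows.

1. Tables 4 and 5 list all viable models. Two of the multiplets are new, and only one requires a dimension above 210.
2. No quartet or higher multiplet is viable. This holds for DM masses up to 1 PeV and tolerates sizable corrections to the running.
3. The spectra of the two Pati–Salam fermion doublet models of Ref. [4] cannot arise at tree level from renormalizable couplings, whichever irreducible representation contains the DM.

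Section 2 defines the models and disposes of the higher multiplets. Sections 3 and 4 treat scalars and fermions, and Sec. 5 discusses the scope of the results. Group theory and the explicit **560** model are given in the appendices.

## 2 Model

### 2.1 SO(10) GUT and mass spectrum

We follow the setup of Ref. [4]. A Higgs field $R_1$ breaks SO(10) to $G_{\rm int}$ at $M_{\rm GUT}$, and a **126** breaks $G_{\rm int}$ to the SM group times $\mathbb Z_2$ at $M_{\rm int}$. We abbreviate

- 422 = SU(4)$_C\otimes$SU(2)$_L\otimes$SU(2)$_R$,
- 421 = SU(4)$_C\otimes$SU(2)$_L\otimes$U(1)$_R$,
- 3221 = SU(3)$_C\otimes$SU(2)$_L\otimes$SU(2)$_R\otimes$U(1)$_{B-L}$,

and append D when left-right parity is unbroken. Groups with an SU(5) factor are not considered.

The minimal Higgs content at $M_{\rm int}$ is a complex bidoublet (one doublet for 421) and the multiplet of the **126** that takes the vacuum expectation value (VEV), with its mirror if D is unbroken. Any subset of the optional fields in Table 1 may be added.

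**Table 1.** Coefficients $(b_C,P_0,Q_0)$ without DM, as defined in Sec. 2.3, and their shifts from optional Higgs fields. The fields $h_1,h_2$ are real and $h_3$ is complex.

| $G_{\rm int}$ | $R_1$ | Minimal content | Optional fields |
|---|---|---|---|
| 422 | 210 | (−23/3, 14/3, 20/3) | $h_1$ = (15,1,1): (2/3, −2/3, 0); $h_2$ = (15,1,3): (2, −2, 5); $h_3$ = (15,2,2): (16/3, −1/3, 0) |
| 422D | 54 | (−14/3, 25/3, 0) | $h_3$ as above |
| 421 | 45 | (−29/3, 13/2, 32/3) | $h_1$ = (15,1,0): (2/3, −2/3, 0); $h_3$ = (15,2,½): (8/3, −1/6, 0) |
| 3221 | 45 | (−7, 4, 9) | none |
| 3221D | 210 | (−7, 14/3, 28/3) | none |

The DM belongs to one irreducible representation $R_{\rm DM}$ of any dimension. A spinorial $R_{\rm DM}$ is a complex scalar. A tensorial one is a Majorana fermion if real and a Dirac fermion if complex.

One $G_{\rm int}$ multiplet $\Psi\subset R_{\rm DM}$, with its conjugate and its D mirror where required, lies at $M_{\rm int}$. The rest of $R_{\rm DM}$ lies at $M_{\rm GUT}$. Within $\Psi$, one colorless SU(2)$_L$ $n$-plet with hypercharge $Y\ge0$ and a neutral component has mass 1 TeV. For $Y=0$ it may be real or complex. Fermion singlets are not WIMPs and are omitted.

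Hypercharged DM needs a splitting of its neutral states. For a fermion with $Y=1/2$ this comes from a multiplet $\Psi'$ at $M_{\rm int}$, taken from a second irreducible representation of any dimension. It contains a colorless $(n\pm1)$-plet with $Y=0$, and has a Yukawa coupling to $\Psi$ and either the minimal Higgs (bi)doublet or $h_3$. Fermions with $Y\ge1$ need several such partners and are left out, as in Ref. [4].

Define

$$x=\frac1{2\pi}\ln\frac{M_{\rm int}}{1\,{\rm TeV}},\qquad y=\frac1{2\pi}\ln\frac{M_{\rm GUT}}{M_{\rm int}},\qquad z=x+y. \tag{1}$$

We call a model *viable* if its couplings unify at one loop and the following hold.

**(a)** $M_{\rm int}$ exceeds the DM mass, $M_{\rm GUT}\ge3M_{\rm int}$, and $\alpha_{\rm GUT}^{-1}>0$.

**(b)** $4.54\le z\le5.65$, that is, $10^{15.39}\le M_{\rm GUT}/{\rm GeV}\le10^{18.42}$.

**(c)** For hypercharged fermions and for scalars with $Y\ge1$, $x\le2.31$, that is, $M_{\rm int}\le2\times10^9$ GeV.

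The upper limit in (b) is approximately the reduced Planck mass. The lower limit is generous: at $M_{\rm GUT}=10^{15.40}$ GeV, Ref. [4] finds a proton lifetime of $10^{33.1\pm1.2}$ yr, against the present bound of $2.4\times10^{34}$ yr [9]. Condition (c) is a weakened form of the inelastic-scattering bounds [4, 10]. We impose no splitting condition on scalar doublets, since it depends on the scalar potential.

### 2.2 WIMP DM candidates

The running depends on $R_{\rm DM}$ only through $\Psi$, so it suffices to classify $\Psi$. The SU(4)$_C$ representations containing a color singlet have Dynkin labels $[a,0,c]$, and the singlet has $|B-L|=\beta\equiv|a-c|$ (Appendix A). With $s=a+c$, their dimension $d$ and Dynkin index $T=d\,\xi_C$ follow from

$$d=\frac{(a+1)(a+2)(c+1)(c+2)(s+3)}{12},\qquad \xi_C=\frac{2s^2+12s+\beta^2}{120}. \tag{2}$$

Matter parity makes $s$ odd for scalars and even for fermions. Table 2 lists the cases $s\le5$. The others obey

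$$T\ge126\ \ (s=6),\qquad T\ge231\ \ (s\ge7),\qquad T>226\ \ (s\ge6,\ \beta<s). \tag{3}$$

**Table 2.** SU(4)$_C$ representations with a color singlet and $s\le5$.

| $d$ | 1 | 4 | 15 | 10 | 36 | 20 | 84 | 70 | 35 | 160 | 120 | 56 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $s$ | 0 | 1 | 2 | 2 | 3 | 3 | 4 | 4 | 4 | 5 | 5 | 5 |
| $\beta$ | 0 | 1 | 0 | 2 | 1 | 3 | 0 | 2 | 4 | 1 | 3 | 5 |
| $\xi_C$ | 0 | 1/8 | 4/15 | 3/10 | 11/24 | 21/40 | 2/3 | 7/10 | 4/5 | 37/40 | 119/120 | 9/8 |
| $T$ | 0 | 1/2 | 4 | 3 | 33/2 | 21/2 | 56 | 49 | 28 | 148 | 119 | 63 |

For 422 write $\Psi=(d,n,m)$. Since $Y=T_R^3+(B-L)/2$, a neutral state requires $n+m+\beta$ even and $\beta\le n+m-2$. More precisely, $m\ge\beta+1$ for $Y=0$ and $m\ge\beta$ for $Y=1/2$. The multiplet adds $\Delta_i=N\xi_i$ to the beta-function coefficients $b_i$, $i=C,L,R$, where

$$N=\kappa\,d\,n\,m,\qquad \xi_L=\frac{n^2-1}{12},\qquad \xi_R=\frac{m^2-1}{12}. \tag{4}$$

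Here $\kappa=1/6,\ 1/3,\ 2/3,\ 4/3$ for a real scalar, complex scalar, Majorana fermion and Dirac fermion. Self-conjugate SU(4)$_C$ singlets are always Majorana (Appendix A). The other groups need the following changes.

- For 421, $\Psi=(d,n,r)$ with $r=T^3_R$. In Eq. (4) set $m=1$ and $\xi_R=r^2$.
- With D, replace $\xi_L$ and $\xi_R$ by their mean $\bar\xi$. Double $N$ if the mirror is a distinct field, which it is whenever $n\ne m$.
- For 3221(D), set $d=1$ and $\xi_C=0$, and then add $\beta^2/4$ to $\xi_R$.

### 2.3 Gauge coupling unification

One-loop running from $\alpha^{-1}=127.95$, $\sin^2\theta_W=0.2312$ and $\alpha_s=0.118$ at $m_Z$ gives $(\alpha_3^{-1},\alpha_2^{-1},\alpha_Y^{-1})=(11.1,\,30.8,\,95.8)$ at 1 TeV. We adopt these rounded values.

As the third coupling we use $\alpha_R^{-1}\equiv\alpha_Y^{-1}-\frac23\alpha_3^{-1}$, which equals $\alpha_{\rm GUT}^{-1}$ at unification. For the groups with SU(4)$_C$ it matches onto the SU(2)$_R$ or U(1)$_R$ coupling. Let $(p,q)$ and $(P,Q)$ denote $(b_L-b_C,\ b_R-b_L)$ below and above $M_{\rm int}$. With $\kappa_0$ the value of $\kappa$ for the light multiplet,

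$$\begin{aligned}p&=\tfrac{23}6+\tfrac{1}{12}\kappa_0n(n^2-1),& q&=\tfrac{44}3+\kappa_0n\left[Y^2-\tfrac1{12}(n^2-1)\right],\\ P&=P_0+N(\xi_L-\xi_C),& Q&=Q_0+N(\xi_R-\xi_L).\end{aligned}\tag{5}$$

A partner $\Psi'$ adds similar terms to $P$ and $Q$. Unification means

$$px+Py=19.7,\qquad qx+Qy=57.6, \tag{6}$$

$$\alpha_{\rm GUT}^{-1}=11.1+7x-b_Cy=30.8+(7-p)x-b_Ly, \tag{7}$$

with $b_C$ and $b_L$ evaluated above $M_{\rm int}$. Three consequences are used below.

First, Table 1 gives $b_C\ge-29/3+\Delta_C$. Positivity of Eq. (7) and condition (b) then imply $(\Delta_C-8/3)\,y<50.65$. Condition (a) gives $y\ge0.1748$. When (c) applies, $y\ge2.23$ and $\Delta_C<(11.1+7x)/y+29/3$. Hence

$$\Delta_C<293\quad\text{always},\qquad \Delta_C<22\quad\text{under (c)}. \tag{8}$$

Second, the first of Eqs. (6) gives

$$\min(p,P)\le19.7/4.54<4.34. \tag{9}$$

Groups without SU(4)$_C$ have $P\ge p$. They therefore allow only a scalar singlet, a scalar doublet or a real scalar triplet.

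Third, set $U=p-P$ and $V=q-Q$, so that $Uy=pz-19.7$ and $Vy=qz-57.6$. If $q\ge40/3$, then (b) makes $V$ positive, and $x>0$ gives $Qz<57.6$. Thus

$$\rho\equiv\frac UV=\frac{pz-19.7}{qz-57.6},\qquad Q<12.7. \tag{10}$$

The ratio is monotonic in $z$, so (b) confines it to the windows in Table 3. The bound on $Q$ requires

$$N(\xi_R-\xi_L)<6.04\ \ (422),\qquad N(\xi_R-\xi_L)<2.04\ \ (421). \tag{11}$$

**Table 3.** Allowed values of $\rho$, rounded outward.

| Light multiplet | $p$ | $q$ | Window |
|---|---|---|---|
| Scalar singlet | 23/6 | 44/3 | [−0.256, 0.078] |
| Scalar doublet | 4 | 44/3 | [−0.172, 0.115] |
| Real scalar triplet | 25/6 | 43/3 | [−0.105, 0.165] |
| Complex scalar triplet, $Y=0$ | 9/2 | 14 | [0.122, 0.267] |
| Majorana triplet | 31/6 | 40/3 | [0.535, 1.281] |
| Fermion doublet | 9/2 | 44/3 | [0.081, 0.227] |

The remaining group, SU(3)$_C\otimes$SU(2)$_L\otimes$U(1)$_R\otimes$U(1)$_{B-L}$, has $Q\ge14$ for the three scalars allowed by Eq. (9). It gives no model.

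### 2.4 Quartets and higher multiplets

**No multiplet with $n\ge4$ is viable, for any $R_{\rm DM}$ and any DM mass up to 1 PeV.**

Let $w=\ln(m_{\rm DM}/{\rm TeV})/2\pi\le1.1$. The first of Eqs. (6) becomes $\frac{23}6w+p(x-w)+Py=19.7$, and $n\ge4$ gives $p\ge11/2$. If also $P\ge11/2$, the left side is at least

$$\tfrac{11}2\times4.54-\tfrac53\times1.1>23.1, \tag{12}$$

a contradiction. It remains to show that $P\ge11/2$.

Without SU(4)$_C$ this follows from $P\ge p$. With SU(4)$_C$ and $s\ge6$, Eq. (3) gives $\Delta_C\ge308$ for scalars and $\Delta_C\ge336$ for fermions, contrary to Eq. (8). So $s\le5$.

For 422 and 421 we have $\xi_L\ge5/4$, $N\ge4d/3$ and $P_0>0$. Then $N(\xi_L-\xi_C)$ is at least 6 for $s=1,\dots,4$ and at least 28/3 for $s=5$. For $s=0$ the DM is a fermion, whose light components alone give 20/3. Hence $P>6$.

For 422D, $P\ge P_0\ge8$ unless $\xi_C>\bar\xi$. That inequality leaves three cases:

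- $s=4$ with $(d,n,m)=(35,4,2)$;
- $s=5$ with $(n,m)=(4,3)$;
- $s=5$ with $(n,m)=(4,1)$ and $\beta\le3$.

They have $\Delta_C\ge597$, 504 and 317 respectively, and all violate Eq. (8).

Finally, a partner $\Psi'$ has $n'\ge3$, and Eq. (8) under (c) forces $s'\le2$. Its $\xi_C$ is then at most 3/10, below both its $\xi_L$ and its $\bar\xi$, so it only increases $P$. This completes the proof.

The argument has room for corrections. Shifting $\alpha_2^{-1}$ and $\alpha_3^{-1}$ by up to 1.5 each replaces 19.7 by at most 22.7, and the bounds (8) by 301 and 23. The conclusion is unchanged.

For the SU(4)$_C$ groups one may also place every multiplet of $R_1\oplus\mathbf{126}\oplus\mathbf{10}$ anywhere between the two scales. The negative contributions of the extra multiplets to $P_0$ total −13/3, −11/3 and −7/3 for 422, 421 and 422D. Hence $P_0\ge1/3$, 17/6 and 6, which still gives $P\ge11/2$.

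From here on $n\le3$.

## 3 Scalar dark matter

### 3.1 Candidates for scalar DM

**Table 4 contains every viable scalar model.** Its entries are the solutions of Eqs. (6) and (7). The unstarred rows reproduce the seven models of Ref. [4] to within 0.02 in the logarithms.

**Table 4.** Viable scalar models, with masses in GeV. Stars mark new multiplets. The first two rows remain viable with $h_1$, $h_3$ or both added.

| $G_{\rm int}$ | $\Psi$ | Extra Higgs | $(P,Q)$ | $\log_{10}M_{\rm int}$ | $\log_{10}M_{\rm GUT}$ | $\alpha_{\rm GUT}^{-1}$ |
|---|---|---|---|---|---|---|
| 422 | (4,1,2) | – | (13/3, 22/3) | 11.09 | 16.34 | 46.0 |
| 422 | (4,2,1) | – | (5, 6) | 12.39 | 15.63 | 43.9 |
| 422 | (4,2,3)★ | $h_1,h_3$ | (14/3, 10) | 9.89 | 15.50 | 30.1 |
| 3221 | (1,1,2,1) | – | (4, 28/3) | 8.55 | 16.67 | 46.2 |
| 3221 | (1,1,4,1)★ | – | (4, 11) | 5.27 | 16.53 | 45.8 |
| 3221 | (1,2,1,−1) | – | (25/6, 9) | 9.81 | 16.17 | 44.9 |
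| 3221 | (1,2,3,−1) | – | (9/2, 31/3) | 9.15 | 15.63 | 43.5 |
| 3221D | (1,1,2,1) | – | (29/6, 29/3) | 10.09 | 15.59 | 43.4 |
| 3221D | (1,2,1,−1) | – | (29/6, 29/3) | 10.45 | 15.41 | 42.9 |

We now exclude everything else. A case fails whenever its $\rho$ lies outside the window in Table 3.

*3221.* Here $Q-9=nm(m^2-n^2+3\beta^2)/36$ must be below 3.7.

- For $n=1$ this leaves $(m,\beta)=(2,1)$ and $(4,1)$. The next cases, (4,3) and (6,1), give 14/3 and 19/3.
- For $n=2$ it leaves (1,1) and (3,1). The next cases, (3,3) and (5,1), give 16/3 and 20/3.
- A real triplet has $m\ge2$, so $U\le-7/6$ and $V\le17/3$. Thus $\rho\le-7/34$.

*3221D.* We have $V\le5$ and $U=p-14/3-nm(n^2+m^2-2)/36$. Unless $\{n,m\}=\{1,2\}$, this gives $U\le-13/6$ and $\rho<-0.43$.

*Triplets with $Y=1$.* These have $p=9/2$ and $q=15$, so Eq. (9) requires $P<4.34$. For 422D, $Q=0$ gives $x=3.84$, against (c). For 422 and 421, $\Delta_C=mT<22$ leaves $d=4,20,36$, for which $N(\xi_L-\xi_C)\ge13m/6$. Since $m\ge2$ for 422, we get $P\ge6$ in both groups. Only $Y\le1/2$ remains.

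*422D.* Here $V=q$, and the windows require $0<P<8$. Therefore $0<N(\xi_C-\bar\xi)<25/3$. Equation (8) reads $nmT<440$.

- If $\{n,m\}=\{1,2\}$, then $\beta=1$. The quantity $N(\xi_C-\bar\xi)$ vanishes for $d=4$ and is at least 16 for $d\ge36$.
- Otherwise $nm\ge4$ and $\bar\xi\ge11/24$, which leaves $d=20$ and 56.
- For $d=56$ we need $m\ge5$ and $nm\le6$. Then $(n,m)=(1,6)$, which has $\bar\xi>\xi_C$.
- For $d=20$ only $(n,m)=(2,3)$ qualifies. It has $x=3.93$, $P\le3$, $y\ge1.33$ and $b_C\ge112/3$, so $\alpha_{\rm GUT}^{-1}<0$.

*422 and 421, singlets.* Equation (11) leaves (4,1,2), (36,1,2), and the 421 multiplet with $d=4$. The second has $U>10$ and $V\le2$. The third has $U\le-5/3$ and $V=11/3$. The first has $|\rho|\le3/44$ without $h_2$, and $\rho\ge9/14$ with it.

*422 and 421, doublets.* If $\xi_R=0$, then $\beta=1$. For $d\ge36$ we have $\Delta_L\ge6$ and

$$U\ge4-P_0+\tfrac56\Delta_L,\qquad V=\tfrac{44}3-Q_0+\Delta_L,$$

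so $\rho\ge1/4$. If $\xi_R>0$, Eq. (11) forces $d=4$, with $m=3$ or $|r|=1$. So $d=4$ in all remaining cases.

- For 421, $U\le-2$ and $V\le14/3$.
- For (4,2,1), $-3/26\le\rho\le0$ without $h_2$, and $\rho\ge3/11$ with it.
- For (4,2,3), $U=3-P_0$ and $V=34/3-Q_0$. Only the choice $\{h_1,h_3\}$, with $\rho=-1/7$, passes Eq. (10).

*422 and 421, triplets with $Y=0$.* Equation (11) forces $\xi_R=1/4$ and hence $\beta=1$. For real and complex triplets alike,

$$U=p-P_0+N\left(\xi_C-\tfrac23\right),\qquad -\tfrac73\le p-P_0\le\tfrac{17}6,\qquad V\le\tfrac{23}3+\tfrac5{12}N.$$

For $d=4$ we get $\rho\le-3/22$, using $p-P_0\le-7/6$ in the case of 421. For $d=36$ we get $\rho\le-7/34$. For $d\ge160$ we have $\xi_C\ge37/40$ and $\rho>1/2$. None lies in $[-0.105,\,0.267]$, so Table 4 is complete.

### 3.2 Fine-tuning and prospects for the new candidates

The (4,2,3) lies in the **144** and becomes viable through the optional Higgs fields. Its low GUT scale makes it at best marginal for proton decay.

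The (1,1,4,1) is absent from the **16** and **144** and first occurs in the **560**, a representation previously used as a Higgs field [11]. It has the lowest intermediate scale in Table 4, about 200 TeV. The SO(10) beta-function coefficient of this model is 146/3, which places the Landau pole more than two decades above $M_{\rm GUT}$.

Appendix B gives renormalizable couplings that isolate this multiplet and keep all other squared masses positive. The heavy components are then not degenerate. Including their full one-loop threshold correction gives

$$M_{\rm int}=10^{7.92}\ {\rm GeV},\qquad M_{\rm GUT}=10^{15.64}\ {\rm GeV}. \tag{13}$$

The model remains viable, although its scales depend strongly on the heavy spectrum. At low energies it is Higgs-portal singlet DM. Like the low-scale models of Ref. [4], it needs a cancellation in the neutrino Dirac masses.

## 4 Fermionic dark matter

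**Table 5 contains every viable fermion model.** All five rows appear in Ref. [4], and the scales again agree to within 0.02 in the logarithms. Larger representations therefore add no fermion model.

**Table 5.** Viable fermion models, with masses in GeV.

| $G_{\rm int}$ | $\Psi$ | $\Psi'$ | Extra Higgs | $(P,Q)$ | $\log_{10}M_{\rm int}$ | $\log_{10}M_{\rm GUT}$ | $\alpha_{\rm GUT}^{-1}$ |
|---|---|---|---|---|---|---|---|
| 422 | (1,3,1) | – | $h_1,h_2$ | (10/3, 31/3) | 6.53 | 17.19 | 39.7 |
| 422 | (1,3,1) | – | $h_1,h_2,h_3$ | (3, 31/3) | 9.27 | 16.39 | 26.3 |
| 421 | (1,2,½) | (15,1,0) | $h_1,h_3$ | (11/3, 32/3) | 3.50 | 17.55 | 31.3 |
| 422 | (1,2,2) | (1,3,1) | $h_1,h_2$ | (4, 31/3) | 9.02 | 15.69 | 38.8 |
| 422 | (1,2,2) | (1,3,1) | $h_1,h_2,h_3$ | (11/3, 31/3) | 5.86 | 17.01 | 17.1 |

Every fermion has $p\ge9/2$. By Eq. (9), $G_{\rm int}$ must contain SU(4)$_C$ and $P<4.34$.

### 4.1 Triplet DM

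For 422D we need $\xi_C>\bar\xi\ge1/3$, so $s\ge4$. Equation (8) then leaves only the Majorana (84,3,1), which has $\rho>8$.

For 422 and 421, first let the light triplet be Majorana. Equation (11) removes $m\ge5$ and $r\ne0$, so $\beta\le2$. Equations (3) and (8) then remove $s\ge6$, as well as $s=4$ with $m=3$. The rest obey $U\le7/2+N(\xi_C-2/3)$.

- For (1,3,3) and for $d=10,15$, this gives $U<0$.
- For $d=84$, it gives $U\le7/2$, while $V>112$.
- For $d=m=1$, we have $U=23/6-P_0$ and $V=44/3-Q_0$. In 421, $U<0$. In 422 without $h_2$, $\rho\le1/48$. With $h_2$, the four Higgs choices give $\rho=7/18,\ 9/18,\ 11/18,\ 13/18$. Only the last two, which include $h_1$, are allowed.

The light triplet can be Dirac if $d>1$. Then $p=13/2$, so $Uy\ge9.8$, and Eq. (8) reads $4mT<293$. For $s=2$ we find $U<0$. The other cases are $d=84$ with $m=1$, and $d=35,70$ in 421. All have $U\le39/2$, so $y>0.50$. They also have $\Delta_C\ge112$, and $(\Delta_C-8/3)y<50.65$ then gives $y<0.47$. No Dirac triplet is viable.

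### 4.2 Hypercharged DM

For doublets, 422D has $x=3.93$ and violates (c). For 422 and 421, conditions (b) and (c) with Eqs. (6) and (7) give

$$Q\ge\frac{57.6-44x/3}{5.65-x}>7.1,\qquad \Delta_L+\Delta_L'<\frac{30.8+2.5\times2.31}{2.23}+\frac{19}6<19.6. \tag{14}$$

Equation (8) restricts $d$ and $d'$ to 1, 10 and 15, and Eq. (14) excludes $n'=3$ with $d'>1$. Since $\Psi$ has $\xi_R\ge\xi_L$, Eq. (11) applies to $\Psi'$ by itself. The possible partners and their shifts of $(P,Q)$ are

| $\Psi'$ | (1,1,1) | (1,1,3) | (1,3,1) | (1,3,3) | (15,1,1) |
|---|---|---|---|---|---|
| Shift | (0, 0) | (0, 4/3) | (4/3, −4/3) | (4, 0) | (−8/3, 0) |

The last shift doubles for a Dirac partner. In 421 only the analogues of the SU(2)$_R$ singlets occur.

The Yukawa coupling must respect the center of SU(4)$_C$, which excludes $d=10$. It also requires $h_3$ if $d\ne d'$. A $(1,2,m)$ with $m\ge6$ adds at least 64/3 to $Q$ and fails. A (1,2,4) needs $m'=3$, which gives either $Q\ge40/3$ or $P\ge7$. With Eq. (14), this leaves the Majorana (1,2,2) and (15,2,2) and their 421 analogues. They shift $(P,Q)$ by $(2/3,0)$ and $(-2/3,0)$.

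*421.* If $d'=1$, then $P\ge5$. If $d'=15$, then $V=4$, and the window requires $0.32<U<0.91$. Either $d=15$ or a Dirac partner gives $U\ge4/3$. For $d=1$, $U=1/6$ with $h_3$ and $U=5/6$ with $\{h_1,h_3\}$. The latter is the third row of Table 5.

*422 without $h_2$.* The bound $Q>7.1$ forces $\Psi'=(1,1,3)$, so $V=20/3$. For $d=1$, $\rho\le1/40$. For $d=15$, $P=11/3$ gives $y=1.67$, against (c), and $P=3$ gives $y=3.72$ with $\alpha_{\rm GUT}^{-1}<0$.

*422 with $h_2$.* The partner (1,1,3) gives $Q=13$, and (1,3,3) gives $P\ge5$. The partners (1,1,1) and (15,1,1) give $\rho\ge7/18$. For (1,3,1), $V=13/3$ and we need $0.35<U<0.99$. If $d=15$, then $U\ge7/6$. If $d=1$, the four Higgs choices give $U=-1/6,\ 1/6,\ 1/2,\ 5/6$. The last two are the final rows of Table 5, which is therefore complete.

### 4.3 Mass splitting of the bidoublet

The last two rows require a light (1,2,2) with the rest of $R_{\rm DM}$ at the GUT scale. Renormalizable couplings give the tree-level mass matrix $M\mathbb 1+X$, where $X$ is SO(10)-covariant and linear in the Pati–Salam singlet VEV of the **210**. Reference [5] tabulates such masses up to the **210**′. The following holds in general.

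**For any irreducible $R_{\rm DM}$ and any Yukawa couplings, if $M\mathbb 1+X$ leaves a (1,2,2) massless, it also leaves a nontrivial SU(4)$_C$ multiplet massless.**

The VEV is the volume form of $\mathbb R^4$ in $\mathbb R^{10}=\mathbb R^6\oplus\mathbb R^4$. Let $g\in{\rm O}(6)\times{\rm O}(4)$ have determinant −1 in each factor. It belongs to SO(10) and reverses the VEV, so $gXg^{-1}=-X$.

Appendix A shows that (1,2,2) occurs at most once in $R_{\rm DM}$. Hence $g$ preserves it and $X$ acts on it as a number, which must vanish. A massless bidoublet therefore requires $M=0$.

Let $W$ be the generalized kernel of $X$. Since $g$ exchanges the generalized eigenspaces with eigenvalues $\pm\mu$,

$${\rm tr}_{R_{\rm DM}}\,g={\rm tr}_W\,g. \tag{15}$$

Choose $g$ with eigenvalues $(1,-1,e^{\pm i\theta_1},e^{\pm i\theta_2})$ on $\mathbb R^6$ and $(1,-1,e^{\pm i\theta_3})$ on $\mathbb R^4$. Permuting the angles is a conjugation in SO(10), so the left side of Eq. (15) is symmetric in them.

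Suppose that $W$ contains only SU(4)$_C$ singlets. The right side is then independent of $\theta_1$ and $\theta_2$, and by symmetry it is constant. However, multiplets $(1,n,m)$ with $n\ne m$ are exchanged with their mirrors and contribute zero, while each $(1,n,n)$ contributes $\pm\sin n\theta_3/\sin\theta_3$. These functions are linearly independent, and $n=2$ occurs exactly once. The trace is therefore not constant, a contradiction.

Thus $W$ contains a nontrivial SU(4)$_C$ multiplet. The matrix $X$ is nilpotent on the copies of that multiplet in $W$, so one copy lies in its kernel. This proves the statement.

The partner representation cannot help. The element $-1\in{\rm SO}(10)$ acts oppositely on (1,2,2) and (1,3,1), so the two representations do not mix through the **210**.

These models therefore need loop-induced or non-renormalizable masses, or further fields at the GUT scale. One option is to mix a **10** with a **120** through $\psi_a\chi_{bcd}\Phi_{abcd}$ and tune the determinant of the bidoublet mass matrix.

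### 4.4 Constraints on the fermion DM candidates

Since Table 5 is complete, limits on its rows apply to all representations. Fermi data exclude the $Y=0$ fermion triplet as all of the DM in a standard thermal history [12], which removes the first two rows. Rare kaon decays require the SU(4)$_C$ leptoquark to be heavier than $10^2$–$10^3$ TeV, depending on flavor mixing (see Ref. [5]). This removes the third row, where $M_{\rm int}\simeq3$ TeV. The last two rows are subject to Sec. 4.3. No thermal fermion model of this class is therefore left if its spectrum must come from renormalizable tree-level masses.

If the obstruction is lifted, solar capture still requires a neutral-state splitting above 566 keV for a thermal doublet [13]. The estimate $\Delta m\sim(174\,{\rm GeV})^2/M_{\rm int}$ gives about 30 keV for the fourth row, which disfavors it. The fifth row passes this test and lies within the range of the kaon limits.

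## 5 Conclusion and discussion

We have extended the classification of SO(10) WIMPs from representations of dimension at most 210 to all irreducible representations. The only multiplet that requires a larger one is the scalar (1,1,4,1), first found in the **560**. A second new model, the scalar (4,2,3), comes from the optional Higgs fields. Viable scalars are SU(2)$_L$ singlets or doublets, and viable fermions are doublets or Majorana triplets. The two Pati–Salam fermion doublet models need ingredients beyond their stated fields and renormalizable tree-level masses.

Some separation between the two scales is necessary for this result. For example, a Majorana (300,3,1) of 422 solves Eq. (6) with $M_{\rm GUT}=10^{16.13}$ GeV and $M_{\rm GUT}/M_{\rm int}=1.1$. Such a solution is better regarded as one-step breaking with a very large threshold correction.

Like that of Ref. [4], our classification uses one-loop running and a degenerate heavy spectrum. For $n\ge4$ the exclusion survives the corrections quantified in Sec. 2.4. For $n\le3$ we claim no such margin, and two-loop or threshold effects can move models across the boundaries. Equation (13) shows that these effects are substantial for a large representation. Models with several DM representations, several intermediate scales, or additional light colored fields [7, 8] lie outside the classification.

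## Appendix A: Dark matter candidates in SO(10)

*Color singlets.* The SU(4) representation $[a,b,c]$ has Young diagram $(a+b+c,\,b+c,\,c,\,0)$. Its SU(3) components are the three-row diagrams that interlace it. A singlet $(k,k,k)$ does so only if $b=0$ and $k=c$. It has $3c$ color boxes and $a$ lepton boxes, so $B-L=c-a$. Equation (2) follows from the Weyl dimension formula and the quadratic Casimir $C=15\xi_C$.

For $c=0$, $T=s(s+1)(s+2)(s+3)(s+4)/240$, which is 126 at $s=6$ and 231 at $s=7$. At fixed $s$, the dimension grows as $\beta$ decreases. Hence $\beta<s$ implies $d\ge s(s+1)(s+3)/2$. Together with $\xi_C\ge6/5$ for $s\ge6$, this gives Eq. (3).

*SU(4) singlets.* We use a standard argument based on the Iwasawa decomposition of $\mathfrak{so}(6,4)$ [14]. After complexification it reads $\mathfrak{so}(10)=\mathfrak k\oplus\mathfrak a\oplus\mathfrak n$. Here $\mathfrak k=\mathfrak{so}(6)\oplus\mathfrak{so}(4)$, and $\mathfrak a$ is spanned by the rotation generators $T_{i,6+i}$, $i=1,\dots,4$. The subalgebra $\mathfrak n$ consists of the positive root spaces of the Cartan subalgebra $\mathfrak a\oplus\mathbb C\,T_{56}$, ordered with $T_{56}$ last.

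The highest-weight vector $v$ of an irreducible $R$ is annihilated by $\mathfrak n$ and is an eigenvector of $\mathfrak a$. By the Poincaré–Birkhoff–Witt theorem, it generates $R$ under $\mathfrak k$ alone. A $\mathfrak k$-equivariant map $f$ on $R$ is therefore determined by $f(v)$.

If $f$ projects onto an SU(4) singlet, then $f(v)\ne0$ and $T_{56}f(v)=0$. The last entry of the highest weight thus vanishes, and $R$ is a real tensor representation.

Now let the target of $f$ be $(1,2,2)=\mathbb C^4$. Consider the elements that multiply directions $i$ and $6+i$ by $\epsilon_i=\pm1$, with $\epsilon_1\epsilon_2\epsilon_3\epsilon_4=1$. They lie in ${\rm SO}(6)\times{\rm SO}(4)$ and in the Cartan torus, so $v$ is a joint eigenvector. On $\mathbb C^4$ they act through the four distinct characters $\epsilon_i$. Hence $f(v)$ lies in a fixed space of dimension at most one, and (1,2,2) occurs at most once in $R$.

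## Appendix B: Example of fine-tuning

Under 422, the **560** consists of [15]

$$(4,4,1)\oplus(4,2,3)\oplus(4,2,1)\oplus(20_m,2,3)\oplus(20_m,2,1)\oplus(36,2,1) \tag{16}$$

and the six mirrors, in which $n\leftrightarrow m$ and $B-L$ changes sign. Here $20_m$ is the mixed-symmetry representation, with $C=39/8$. Listing each value of $B-L$ with its total color dimension $d_3$ and SU(3) index $t$ as $(B-L;\,d_3,t)$, we have

- 4: (1/3; 3, 1/2), (−1; 1, 0);
- $20_m$: (5/3; 3, 1/2), (1/3; 9, 3), (−1; 8, 3);
- 36: (5/3; 6, 5/2), (1/3; 18, 21/2), (−1; 9, 3), (−7/3; 3, 1/2).

Let $\phi$ be the scalar **560**, and let $\Phi$ be the **45** with its VEV along $B-L$. Consider the renormalizable invariants

$$\phi^\dagger\phi,\qquad \Phi_{ab}\,\phi^\dagger T_{ab}\phi,\qquad \Phi_{ac}\Phi_{bc}\,\phi^\dagger T_{ad}T_{bd}\phi .$$

The second gives squared masses proportional to $B-L$. The third gives $\sum_{a\le6}\sum_dT_{ad}^2={\rm const}+2(C-J^2)$, where $J^2=(n^2+m^2-2)/4$. We may therefore choose the squared masses to be $kM_{\rm GUT}^2/8$, with

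$$k=e+3\,[1-(B-L)],\qquad e=C-J^2+\tfrac{15}8. \tag{17}$$

The multiplets in Eq. (16) have $e=0,1,3,4,6,8$, and so do their mirrors. From the charges above, $k=0$ on $(1,1,4,1)\subset(\bar4,1,4)$ and $k\ge1$ everywhere else.

Next let $\Sigma$ be the **126**, and add the invariants

$$(\phi^\dagger T^A\phi)(\Sigma^\dagger T^A\Sigma),\qquad (\phi^\dagger\{T^A,T^B\}\phi)(\Sigma^\dagger\{T^A,T^B\}\Sigma).$$

On the quartet the first is linear in $T_R^3$. The second has a nonzero $(T_R^3)^2$ term, which arises only from pairs of SU(2)$_R$ generators. With the bare mass, they can be tuned to give squared masses $m_{\rm DM}^2+\mu^2Y^2$, where $Y=T_R^3+1/2$. Only the neutral state stays light. For $\mu=2^{-2/3}M_{\rm int}$, the three charged states contribute to the running exactly as if they were at $M_{\rm int}$.

For the GUT-scale threshold, each heavy component has indices

$$T_C=nm\,t,\qquad T_L=nm\,d_3\frac{n^2-1}{12},\qquad T_R=nm\left[d_3\,\frac{m^2-1+3(B-L)^2}{12}-\frac{2t}3\right].$$

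Summing $W_P=T_L-T_C$ and $W_Q=T_R-T_L$ at fixed $k$ gives

| $k$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 12 | 14 | 16 | 18 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $W_P$ | 4 | 29/2 | 3/2 | 23/2 | 19/2 | −15/2 | 1/2 | 21/2 | 1/2 | −24 | −14 | −5/2 | −5 | 1/2 |
| $W_Q$ | −1 | 2 | 7 | 5 | −11 | 14 | 5 | −36 | 0 | −1 | −5 | 1 | 8 | 6 |

Adding the quartet, for which $(W_P,W_Q)=(0,6)$, makes both rows sum to zero, as required for a complete SO(10) multiplet.

A complex scalar of mass $M$ adds $(W/6\pi)\ln(M/M_{\rm GUT})$ to the right sides of Eqs. (6). The two shifts are

$$\frac{-\frac{25}2\ln2-18\ln3-\frac{29}2\ln5-2\ln7}{12\pi}=-1.477,$$

$$\frac{-36\ln2+28\ln3-12\ln5+6\ln7}{12\pi}=-0.049 .$$

The unification conditions become $\frac{23}6x+4y=18.223$ and $\frac{44}3x+11y=57.551$. Their solution, $x=1.803$ and $y=2.828$, is Eq. (13).
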